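\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rtri}{r_\ast}

\begin{document}
\title{A Short Proof of the Three-Point Theorem\\ for Quantizers of the Standard Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p\ge2$, the optimal three-point quantizers of $N(0,I_p)$ are the equilateral triangles
with center at the origin and circumradius $3\sqrt3/(2\sqrt{2\pi})$. Gou and Long recently
proved this with a dual bound and a computation in interval arithmetic. We give a short proof
that uses neither. It shows that any three non-collinear points that are the centroids of their
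Voronoi cells form such a triangle. Integration by parts turns the centroid condition into two
identities for the Gaussian densities on the three rays between the cells. Counting the
crossings of these densities then forces the triangle to be equilateral and centered. The only
numerical fact used is $8\pi<27$. As a corollary, up to orthogonal transformations, Lloyd's
algorithm for $N(0,I_p)$ has exactly two fixed points with three distinct codewords.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X\sim N(0,I_p)$. A $K$-point quantizer of $X$ is given by a \emph{codebook}
$C=\{c_1,\dots,c_K\}\subset\R^p$, in which repetitions are allowed. Its \emph{squared error} is
\[
D(C)=\E\min_i\|X-c_i\|^2 ,
\]
and $C$ is \emph{optimal} if it minimizes $D$ among $K$-point codebooks. Since $D$ is invariant
under orthogonal transformations, uniqueness is always meant up to these.

The \emph{Voronoi cell} $V_i$ consists of the points to which no codeword is nearer than $c_i$.
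A codebook of distinct points is a \emph{Lloyd fixed point} if each $c_i$ equals the
\emph{centroid} $\E[X\mid X\in V_i]$. This condition is necessary for
optimality~\cite{lloyd1982,max1960}. On the line it is also sufficient, because $N(0,1)$ has
exactly one fixed point for each $K$~\cite{fleischer1964,trushkin1982,kieffer1983}. For $p\ge2$
there can be several inequivalent fixed points, and even several local
optima~\cite{graykarnin1982}.

For three points in the plane, the centered equilateral triangle appears in the work of Iyengar
and Solomon~\cite{iyengar1983} and of Flury~\cite{flury1990}. Tarpey~\cite{tarpey1998} recorded
its radius and squared error, and conjectured that a centered regular simplex is the optimal
codebook of $p+1$ points in $\R^p$. Gou and Long~\cite{goulong2026} proved that the triangle is
the unique optimum for every $p\ge2$. They bound $D(C)$ from below by Lagrangian duality, which
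leaves an inequality for a function of one variable. They establish that inequality on four
intervals: on one by a quadratic majorant, on one by a tail estimate, and on two by interval
arithmetic over more than a thousand subintervals. We know of no other proof.

\textbf{Contribution.} We prove the theorem of Gou and Long in full, including uniqueness and
every dimension $p\ge2$ (Theorem~\ref{thm:triangle}). The proof needs no computer and quotes no
result of the quantization literature. Instead of bounding the error of every codebook, we solve
the centroid equations. There are three ingredients.
\begin{itemize}
  \item An optimal codebook exists and is a Lloyd fixed point. It is not collinear, because a
    collinear codebook has error at least $p-1$, and the triangle does better.
  \item The cells of a non-collinear fixed point are wedges separated by three rays. The
    centroid condition gives two identities for the Gaussian densities on these rays,
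    \eqref{eq:Z} and~\eqref{eq:mean} below.
  \item After rescaling, a crossing argument (Lemma~\ref{lem:cross}) shows that the identities
    can hold only if the three densities coincide. The triangle is then equilateral and
    centered (Lemma~\ref{lem:rigid}).
\end{itemize}
The argument also lists all three-point fixed points (Corollary~\ref{cor:fixed}). This does not
follow from the optimality theorem and, as far as we know, is new.

\textbf{Related results.} Our tools are classical. Lemma~\ref{lem:cross} is a variant of the
cut criterion of Karlin and Novikoff~\cite{karlin1963}. Writing the first moment of a cell as an
integral over its boundary is a standard device for Gaussian partitions; see, for
example,~\cite{milman2022}. The reduction to a plane through the origin is due to
Flury~\cite[Theorem~3]{flury1990}, and the existence of optimal codebooks is textbook
material~\cite{grafluschgy2000}. We include the few lines that prove each of these facts. What
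we add is the pair of identities and the comparison that solves them. As explained
in~\cite{goulong2026}, the case of three cells of equal mass also follows from work of Khot and
Naor~\cite{khot2009}, which we do not use.

\section{A Crossing Lemma}
\label{sec:cross}

We will compare two Gaussian densities truncated to a half-line. The point is that they cross at
most twice.

\begin{lemma}[Crossing]\label{lem:cross}
Let $U_1,U_2$ be random variables on $[0,\infty)$ with different densities
\[
h_k(u)=h_k(0)\,e^{-a_ku^2-b_ku},\qquad a_1\ge a_2>0,\quad b_1,b_2\in\R .
\]
Suppose that $\E\psi(U_1)=\E\psi(U_2)<\infty$ for some convex, strictly increasing function
$\psi:[0,\infty)\to\R$. Then
\[
h_1(0)<h_2(0)\qquad\text{and}\qquad\E U_1\ge\E U_2 .
\]
\end{lemma}
\begin{IEEEproof}
The difference $d=h_1-h_2$ satisfies $\int_0^\infty d=\int_0^\infty\psi d=0$. It has the sign of
$q=\log(h_1/h_2)$, a nonzero concave polynomial of degree at most two. As $\int d=0$, it changes
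sign at some point $v>0$. If this were its only change of sign, then $(\psi-\psi(v))\,d$ would
have constant sign and finitely many zeros, although its integral is zero. So $q$ has two roots
$0<v_1<v_2$. By concavity, $q$ is positive between them and negative outside $[v_1,v_2]$. In
particular, $h_1(0)<h_2(0)$.

Let $L$ be the affine function that agrees with $\psi$ at $v_1$ and $v_2$, and let $m>0$ be its
slope. Since $\psi$ is convex, $L-\psi$ is nonnegative on $[v_1,v_2]$ and nonpositive elsewhere,
just as $d$ is. Therefore
\[
0\le\int_0^\infty(L-\psi)\,d=m\,(\E U_1-\E U_2).
\]
\end{IEEEproof}

\section{The Three-Point Theorem}
\label{sec:theorem}

\begin{theorem}[Gou and Long~\cite{goulong2026}]\label{thm:triangle}
Let $p\ge2$. A three-point codebook is optimal for $N(0,I_p)$ if and only if it is the vertex set
of an equilateral triangle with center $0$ and circumradius
\[
\rtri=\frac{3\sqrt3}{2\sqrt{2\pi}} .
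\]
The minimum squared error is $p-27/(8\pi)$.
\end{theorem}

All these triangles are images of one another under orthogonal transformations. The theorem
rests on the following lemma, which is proved in Section~\ref{sec:rigid}.

\begin{lemma}[Rigidity]\label{lem:rigid}
If three non-collinear points form a Lloyd fixed point of $N(0,I_p)$, then they are the vertices
of an equilateral triangle with center $0$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:triangle}]
\emph{The error of the triangle.} Consider an equilateral triangle with center $0$, lying in a
plane $H$. Each of its cells is the product of a $120^\circ$ sector of $H$ with $H^\perp$. The
norm of a planar standard Gaussian has mean $\sqrt{\pi/2}$ and is independent of the uniform
polar angle. So the centroid of a cell lies on the axis of its sector, and its norm is
\[
\sqrt{\frac\pi2}\cdot\frac3{2\pi}\int_{-\pi/3}^{\pi/3}\cos\varphi\,d\varphi=\rtri .
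\]
Thus the triangle is a Lloyd fixed point exactly when its circumradius is $\rtri$. In that case
$\E[\|X-c_i\|^2\mid X\in V_i]=\E[\|X\|^2\mid X\in V_i]-\rtri^2$, and its squared error is
\begin{equation}\label{eq:value}
p-\rtri^2=p-\frac{27}{8\pi}<p-1 .
\end{equation}

\emph{An optimal codebook exists.} Take a minimizing sequence of codebooks in which each of the
three codewords either converges or tends to infinity. By Fatou's lemma, at least one converges.
Let $C$ consist of the finite limits, with repetitions if necessary. The distance from any point
to the codebooks of the sequence tends to its distance to $C$. By Fatou's lemma again, $C$ is
optimal.

\emph{Every optimal codebook is the triangle.} Let $C$ be optimal. If $C$ lay on a line, the
orthogonal projection $\Pi$ along that line would send all codewords to one point $y$, and
\[
D(C)\ge\E\|\Pi X-y\|^2=p-1+\|y\|^2 .
\]
This contradicts~\eqref{eq:value}. So the codewords are non-collinear. In particular they are
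distinct, and their cells have positive mass and overlap in null sets. Let $m_i$ be the centroid
of $V_i$. Replacing $c_i$ by $m_i$ while keeping the cells lowers the error by
$\Pr(X\in V_i)\|c_i-m_i\|^2$, and passing to the new Voronoi cells cannot raise it. Hence
$c_i=m_i$ for every $i$. By Lemma~\ref{lem:rigid}, $C$ is an equilateral triangle with center
$0$. By the first paragraph, its circumradius is $\rtri$ and its error is $p-27/(8\pi)$.
\end{IEEEproof}

\section{Proof of the Rigidity Lemma}
\label{sec:rigid}

Let $c_1,c_2,c_3$ be a non-collinear Lloyd fixed point. Step~1 passes to the plane, and Step~2
puts coordinates on the cells. Step~3 derives two identities from the centroid condition, and
Step~4 applies Lemma~\ref{lem:cross} to them. Throughout, $(i,j,k)$ is any permutation of
$(1,2,3)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!10] (0,0) -- (35:2.3) arc (35:145:2.3) -- cycle;
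\draw[dashed] (0,0) circle (1.3);
\draw (85:1.3) -- (205:1.3) -- (345:1.3) -- cycle;
\draw[thick,->] (0,0) -- (275:1.9) node[right] {$n_1$};
\draw[thick,->] (0,0) -- (35:2.3) node[right] {$n_2$};
\draw[thick,->] (0,0) -- (145:2.3) node[left] {$n_3$};
\fill (85:1.3) circle (1.7pt) node[above] {$c_1$};
\fill (205:1.3) circle (1.7pt) node[left] {$c_2$};
\fill (345:1.3) circle (1.7pt) node[right] {$c_3$};
\fill (0,0) circle (1.3pt) node[below left] {$z$};
\node at (115:1.85) {$V_1$};
\end{tikzpicture}
\caption{The Voronoi cells are wedges with apex at the circumcenter $z$. They are separated by
rays in the directions of the outer normals $n_1,n_2,n_3$.}
\label{fig:cells}
\end{figure}

\emph{Step 1: reduction to the plane.} Since $0=\E X=\sum_i\Pr(X\in V_i)\,c_i$, the plane $H$
through the codewords contains the origin. The cell of $X$ is determined by the orthogonal
projection of $X$ onto $H$, which is standard Gaussian in $H$. Projecting the centroid condition
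shows that the codewords are a fixed point for this planar Gaussian. We may therefore take
$p=2$.

\emph{Step 2: coordinates on the cells.} Let $z$ and $\rho$ be the circumcenter and the
circumradius of the triangle. Let $\tau_k$ be the cosine of its angle at $c_k$, and let $n_k$ be
the outer unit normal of the opposite side $c_ic_j$ (Fig.~\ref{fig:cells}). Put
$\delta_k=\langle c_i,n_k\rangle=\langle c_j,n_k\rangle$. Then
\begin{equation}\label{eq:geometry}
\langle n_j,n_k\rangle=-\tau_i,\qquad\delta_k-\langle z,n_k\rangle=\rho\,\tau_k .
\end{equation}
The second formula is the usual expression for the signed distance from the circumcenter to a
side. It holds for obtuse triangles as well.

Write a point of the plane as $x=z+sn_j+tn_k$. Then
\begin{align*}
\|x-c_j\|^2-\|x-c_i\|^2&=2\langle x-z,c_i-c_j\rangle\\
&=2s\,\langle n_j,c_i-c_j\rangle ,
\end{align*}
which has the sign of $s$. The same holds with $c_k$ and $t$, so $V_i$ is the quadrant
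$s,t\ge0$.

Let $T_1,T_2,T_3$ be independent random variables on $[0,\infty)$, where $T_k$ has the density
\[
f_k(t)=f_k(0)\,e^{-t^2/2-\langle z,n_k\rangle t}.
\]
This is the Gaussian density along the ray $z+tn_k$, normalized to have integral one. Expanding
$\|x\|^2$ with~\eqref{eq:geometry} shows that $e^{-\|x\|^2/2}$ is a constant multiple of
\[
w_i(s,t)=f_j(s)\,f_k(t)\,e^{\tau_ist}.
\]
Hence, given $X\in V_i$, the coordinates $(s,t)$ of $X$ have the density $w_i/Z_i$, where
\[
Z_i=\int_0^\infty\!\!\int_0^\infty w_i\,dt\,ds=\E\,e^{\tau_iT_jT_k}<\infty .
\]

\emph{Step 3: two identities.} Since $w_i$ is proportional to $e^{-\|x\|^2/2}$, we have
$\partial_tw_i=-\langle x,n_k\rangle\,w_i$. The centroid of $V_i$ is $c_i$, and
$\langle c_i,n_k\rangle=\delta_k$, so
\begin{align}
\delta_kZ_i&=\int_0^\infty\!\!\int_0^\infty\langle x,n_k\rangle\,w_i\,dt\,ds\notag\\
&=\int_0^\infty w_i(s,0)\,ds=f_k(0).\label{eq:parts}
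\end{align}
Exchanging $i$ and $j$ gives $\delta_kZ_j=f_k(0)$ too. As $f_k(0)>0$, it follows that $Z_i=Z_j$.
Writing $Z$ for the common value, we obtain the first identity:
\begin{equation}\label{eq:Z}
\E\,e^{\tau_1T_2T_3}=\E\,e^{\tau_2T_1T_3}=\E\,e^{\tau_3T_1T_2}=Z .
\end{equation}
The $T_k$ are positive almost surely, so $Z>1$ if and only if $\tau_i>0$, whichever $i$ we
choose. Every triangle has an acute angle. Therefore
\[
Z>1\qquad\text{and}\qquad\tau_1,\tau_2,\tau_3>0 .
\]

Next, integrating $-f_k'(t)=(t+\langle z,n_k\rangle)f_k(t)$ over $[0,\infty)$ gives
$f_k(0)=\E T_k+\langle z,n_k\rangle$. By~\eqref{eq:geometry} and~\eqref{eq:parts},
$\langle z,n_k\rangle=f_k(0)/Z-\rho\tau_k$. This is the second identity:
\begin{equation}\label{eq:mean}
\E T_k=\rho\,\tau_k+\Big(1-\frac1Z\Big)f_k(0).
\end{equation}

\emph{Step 4: comparison of the rays.} The variable $U_k=T_k/\tau_k$ has the density
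\[
h_k(u)=\tau_kf_k(\tau_ku)=h_k(0)\,e^{-\tau_k^2u^2/2-\tau_k\langle z,n_k\rangle u},
\]
and~\eqref{eq:mean} becomes
\begin{equation}\label{eq:scaled}
\E U_k=\rho+\Big(1-\frac1Z\Big)\frac{h_k(0)}{\tau_k^2}.
\end{equation}
Suppose that two of these densities differ. Label the codewords so that $h_1\ne h_2$ and
$\tau_1\ge\tau_2$. The function
\[
\psi(u)=\E\,e^{\tau_1\tau_2uT_3}
\]
is finite, convex and strictly increasing. By independence and~\eqref{eq:Z},
\[
\E\psi(U_1)=\E\,e^{\tau_2T_1T_3}=Z=\E\,e^{\tau_1T_2T_3}=\E\psi(U_2).
\]
Lemma~\ref{lem:cross} now gives $h_1(0)<h_2(0)$ and $\E U_1\ge\E U_2$. But $h_1(0)<h_2(0)$,
$\tau_1\ge\tau_2>0$ and $Z>1$ imply $\E U_1<\E U_2$, by~\eqref{eq:scaled}. This is a
contradiction, so $h_1=h_2=h_3$.

Comparing the coefficients of $u^2$ in the exponents gives $\tau_1=\tau_2=\tau_3$. So the
triangle is equilateral, and $n_1+n_2+n_3=0$. Comparing the coefficients of $u$ shows that the
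three numbers $\langle z,n_k\rangle$ are equal. Their sum is zero, so they all vanish, and
$z=0$. \hfill\IEEEQEDclosed

\section{Fixed Points and Outlook}
\label{sec:outlook}

Lemma~\ref{lem:rigid} does not assume optimality, so it describes the other fixed points as well.

\begin{corollary}\label{cor:fixed}
Let $p\ge2$. Up to orthogonal transformations, $N(0,I_p)$ has exactly two Lloyd fixed points with
three distinct codewords. One is the triangle of Theorem~\ref{thm:triangle}. The other is the
optimal three-point codebook of $N(0,1)$, placed on a line through the origin.
\end{corollary}
\begin{IEEEproof}
The non-collinear case is Lemma~\ref{lem:rigid} together with the first paragraph of the proof of
Theorem~\ref{thm:triangle}. If a fixed point lies on a line, then that line contains the origin,
as in Step~1. The component of $X$ orthogonal to such a line has mean zero and is independent of
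the cell. So a codebook on the line is a fixed point for $N(0,I_p)$ exactly when it is one for
$N(0,1)$. The latter has a single fixed point with three distinct codewords, namely its optimal
codebook~\cite{fleischer1964,trushkin1982,kieffer1983}.
\end{IEEEproof}

Gou and Long deduce from Theorem~\ref{thm:triangle} that the $120^\circ$ sectors are the only
three-cell partitions of the plane with the largest variance between cells, up to rotation and
null sets~\cite[Corollary~1]{goulong2026}. Their deduction uses nothing but the theorem, so that
result is now free of computation too.

\textbf{Outlook.} We do not settle Tarpey's conjecture for $p\ge3$. The cells of a simplex are
still cones with apex at the circumcenter, and integration by parts still applies. However, the
interfaces then have dimension at least two, and Lemma~\ref{lem:cross} no longer compares them.
Our method also gives no lower bounds for larger codebooks, where the dual bound remains
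useful~\cite{goulong2026sixteen}.

\end{document}
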